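\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\calR}{\mathcal R}
\newcommand{\calS}{\mathcal S}
\newcommand{\calW}{\mathcal W}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Degeneracy for the Westervelt equation]{Generic regularity and loss of uniqueness at the degeneracy time for the Westervelt equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Westervelt equation, large data, degeneracy, generic regularity, forward-backward parabolic equation, non-uniqueness}

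\begin{abstract}
We consider the strongly damped Westervelt equation in two and three space dimensions with initial data of arbitrary size. Large solutions may reach the pressure at which the leading coefficient vanishes. We prove that, for generic data in the natural trace space, no blow-up occurs at this time: the solution keeps its optimal $L_p$-regularity, and the coefficient touches zero at a single point and at a linear rate. Afterwards the solution continues as a strong solution in uncountably many ways. The proofs combine a Bernstein-type estimate, a perturbation of the data by narrow spikes, and energy estimates for an equation of forward-backward type.
\end{abstract}

\maketitle

\section{Introduction and Notations}

Sound of high intensity in a dissipative fluid is commonly described by the Westervelt equation
\begin{align}\label{eq:PDE}
 u_{tt}-c^2\Delta u-b\Delta u_t=k(u^2)_{tt}.
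\end{align}
The unknown $u$ is the acoustic pressure. The positive constants $c$, $b$ and $k$ measure the speed of sound, its diffusivity and the strength of the nonlinearity. The coefficient of $u_{tt}$ is $1-2ku$, so the equation is parabolic while $u<1/(2k)$ and degenerates when this value is reached. Kaltenbacher and Lasiecka \cite{KaLa09}, Meyer and Wilke \cite{MeWi11} and, recently, Boudjeriou and Winkler \cite{BoWi26} obtained global solutions under smallness conditions which exclude degeneracy. We study the solutions for which it does occur.

Throughout, $n\in\{2,3\}$, $2\le p<\infty$, and $\Omega\subset\bbR^n$ is a bounded domain with smooth boundary. We consider the problem
\begin{align}\label{eq:IBVP}
 \left\{\begin{aligned}
 u_{tt}-c^2\Delta u-b\Delta u_t&=k(u^2)_{tt}&&\text{in }(0,T)\times\Omega,\\
 u&=0&&\text{on }(0,T)\times\del\Omega,\\
 (u(0),u_t(0))&=z:=(u_0,u_1)&&\text{in }\Omega,
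 \end{aligned}\right.
\end{align}
in the function spaces of \cite{MeWi11}, namely
\begin{align*}
 \bbE(T)&:=W^2_p(0,T;L_p(\Omega))\cap W^1_p(0,T;W^2_p(\Omega)),\\
 X_\gamma&:=\{(u_0,u_1)\in W^2_p(\Omega)\times W^{2-2/p}_p(\Omega):u_0=u_1=0\text{ on }\del\Omega\}.
\end{align*}
A \emph{strong solution} on $[0,T]$ is a solution in $\bbE(T)$; no sign condition on $1-2ku$ is imposed. The data are taken from the open set
$$V:=\{z\in X_\gamma:\max\nolimits_{\bar\Omega}u_0<1/(2k)\}.$$
Each $z\in V$ gives rise to a unique maximal solution with $1-2ku>0$. We call it the \emph{parabolic solution} and denote its lifespan by $T(z)$.

The spatially constant solutions $1-2ku=\sqrt{T-t}$ of \eqref{eq:PDE} suggest that $u_t$ blows up when the equation degenerates. Our main result shows that this is false for generic data. What is lost instead is uniqueness.

\begin{thm}\label{thm:generic}
There is a dense $G_\delta$-subset $\calG$ of $V$ such that, for each $z\in\calG$, either $T(z)=\infty$, or $T=T(z)$ is finite and the following holds.
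\begin{enumerate}
\item[(i)] The parabolic solution belongs to $\bbE(T)\cap C^\infty((0,T];W^2_p(\Omega))$.
\item[(ii)] The function $1-2ku(T,\cdot)$ has exactly one zero $x_0$. We have $u_t(T,x_0)>0$ and
$$\min_{\bar\Omega}\,(1-2ku(t,\cdot))=2k\,u_t(T,x_0)\,(T-t)+o(T-t)\quad\text{as }t\uparrow T.$$
\item[(iii)] Given $m\in\mathbb N$, for all $T'>T$ sufficiently close to $T$ problem \eqref{eq:IBVP} has uncountably many strong solutions on $[0,T']$ of class $C^m((0,T'];W^2_p(\Omega))$.
\end{enumerate}
The set $\{z\in V:T(z)<\infty\}$ has interior points.
\end{thm}

To our knowledge, solutions of \eqref{eq:IBVP} have not been described before at or after the degeneracy time. The extension criterion in \cite{BoWi26} states that a finite lifespan forces degeneracy or the blow-up of a norm of $u_t$. For the related Jordan--Moore--Gibson--Thompson equation, Nikoli\'c and Winkler \cite{NiWi24} proved that a finite lifespan always forces blow-up in $L_\infty$.

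Theorem \ref{thm:generic} is derived from a result on open sets of data, which also covers smooth data. We call $z$ \emph{smooth} if $u_0,u_1\in C^\infty(\bar\Omega)$.

\begin{thm}\label{thm:open}
For each $m\ge2$ there is a nonempty open set $\calR_m\subset V$ whose closure contains every smooth $z\in V$ with $T(z)<\infty$, and which has the following properties. If $z\in\calR_m$, then $T=T(z)<\infty$ and $u\in\bbE(T)\cap C^m((0,T];W^2_p(\Omega))$. The zero set of $1-2ku(T,\cdot)$ is nonempty, has diameter at most $2b/(cm)$, and $u_t(T,\cdot)>0$ on it. Assertion (iii) of Theorem \ref{thm:generic} holds for this $m$.
\end{thm}

For smooth data in $\calR_m$ the solutions in (iii) are classical for $t>0$, so uniqueness fails for classical solutions as well. The proof of Theorem \ref{thm:open} rests on an estimate which needs no genericity.

\begin{thm}\label{thm:typeI}
Let $z\in V$ be smooth and $T=T(z)<\infty$. Then the functions
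$$u,\qquad\Delta u,\qquad(1-2ku)u_t,\qquad\nabla\sqrt{1-2ku}$$
are bounded on $[0,T)\times\Omega$, and $\min_{\bar\Omega}(1-2ku(t,\cdot))\le C\sqrt{T-t}$.
\end{thm}

After one integration in time, \eqref{eq:PDE} becomes a fast diffusion equation for $(1-2ku)^2$ with a nonlocal absorption term. The closest results that we know concern local equations of this kind. Guo and Souplet \cite{GuSo05} and Guo, Ling and Souplet \cite{GLS10} showed, for monotone solutions in one space dimension, that dead cores form at a rate different from the self-similar one. After time $T$ our equation is of forward-backward type. Such problems go back to \cite{BaGr68}, and Dalibard, Marbach and Rax \cite{DMR22} constructed sign-changing strong solutions of $uu_x-u_{yy}=f$ near a shear flow, with data prescribed at both ends. Here the backward region is created by the evolution itself.

Genericity refers to the topology of $X_\gamma$, with $p$ as large as we wish; our perturbations are not small in $C^2(\bar\Omega)$. We do not decide whether $u_t$ blows up for some exceptional data, and we do not treat $n=1$ or $n\ge4$.

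The paper has four further sections. Section 2 recalls the local theory and proves Theorem \ref{thm:typeI}. In Section 3 we show that all time derivatives up to a given order stay bounded if the degeneracy is confined to a ball which is small compared with $\|u_t\|_\infty^{-1/2}$. In Section 4 we continue such solutions beyond $T$ and prove non-uniqueness. In Section 5 we show that this situation can always be produced by adding a narrow spike to the data. The spike is not smoothed out but decays like $e^{-c^2t/b}$, which reflects the spectral value $c^2/b$ in \cite[Lemma 2.3]{MeWi11}. It makes the solution degenerate slightly earlier, and on a much smaller set.

\subsection{Notations}
Spaces without a specified domain are taken over $\Omega$, and $H^1_0$ is the usual subspace of $W^1_2$. We often use the embeddings $W^2_2\hookrightarrow C(\bar\Omega)$ and $H^1_0\hookrightarrow L_4$. Balls $B_\lambda(x_0)$ are open, $1_B$ is the indicator function of $B$, and $\|\cdot\|_\infty$ is the supremum norm. The constant $C$ may change from line to line.

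\section{A priori estimates for the parabolic solution}

We put $a:=1-2ku$ and measure time in units of $b/c^2$ and length in units of $b/c$. Then \eqref{eq:IBVP} becomes
\begin{align}\label{eq:W}
 \calW(a):=\tfrac12(a^2)_{tt}-\Delta(a+a_t)=0,\quad a|_{\del\Omega}=1,\quad(a(0),a_t(0))=(a_0,a_1).
\end{align}
From now on we identify $z$ with $(a_0,a_1)$. The function $g:=\Delta a-aa_t+\frac12a^2$ satisfies $g_t+g=\frac12a^2$. Hence
\begin{align}\label{eq:fg}
 aa_t-\Delta a=-f,\qquad f:=g-\tfrac12a^2,\qquad g(t)=e^{-t}g(0)+\tfrac12\int_0^te^{-(t-s)}a(s)^2\,ds.
\end{align}

\begin{lem}\label{lem:local}
For $z\in V$ there are a maximal $T=T(z)\in(0,\infty]$ and a positive function $a$ which is a strong solution of \eqref{eq:W} on $[0,T']$ for all $T'<T$. Every strong solution with data $z$ agrees with $a$ before time $T$. Moreover:
\begin{enumerate}
\item[(a)] $a\in C^\infty((0,T);W^2_p)$. If $0<t_1<t_2<T$, then $T(\tilde z)>t_2$ for $\tilde z$ near $z$, and the solution depends continuously on $\tilde z$ in $\bbE(t_2)$ and in $C^j([t_1,t_2];W^2_p)$ for every $j$.
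\item[(b)] If $T<\infty$ and $a_t$ is bounded near $t=T$, then $a$ extends continuously to $[0,T]\times\bar\Omega$, and $Z(z):=\{x:a(T,x)=0\}$ is a nonempty compact subset of $\Omega$.
\item[(c)] If $z$ is admissible for two exponents $p$, both give the same $T$ and $a$. If $z$ is smooth, then $a\in C^\infty([0,T)\times\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
The pair $v=(u,u_t)$ solves a quasilinear equation $v_t+\mathcal A(v)v=F(v)$. The maps $\mathcal A$, $F$ are smooth on $V$, and $\mathcal A(v)$ has maximal $L_p$-regularity on bounded intervals for each $v\in V$. This is shown in \cite[Theorems 2.1 and 2.2, and Step 1 of the proof of Theorem 3.1]{MeWi11}, where only the positivity of $1-2ku$ is used. Existence, uniqueness and (a) therefore follow from the abstract theory \cite[Sections 5.1 and 5.2]{PrSi16}. We recall that the assertions on time derivatives come from the implicit function theorem, which shows that $[t\mapsto v(\mu t)]$ depends smoothly on $\mu\approx1$ and on the data.

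In (b) the continuous extension is clear, and \eqref{eq:fg} shows that $\Delta a$ is bounded in $L_p$. Suppose that $a(T)>0$ on $\bar\Omega$. Then $w=a_t$ solves $aw_t-\Delta w=\Delta a-w^2$ with a continuous positive coefficient, and the linear $L_p$-theory \cite{LSU68} gives $a\in\bbE(T)$. The solution can then be restarted at time $T$, a contradiction.

The lifespan for the larger exponent cannot exceed that for the smaller one, and a strict inequality would contradict (a) and (b). The last assertion follows from \eqref{eq:fg} and repeated use of the local Schauder estimates.
\end{proof}

The following proof uses Bernstein's method. The idea of Step 3, adding a multiple of a gradient term to absorb a quadratic term, is familiar from \cite{Shi89}.

\begin{proof}[Proof of Theorem \ref{thm:typeI}]
Put $Y:=-aa_t=f-\Delta a$ and $H:=|\nabla a|^2/a$. By Lemma \ref{lem:local}(c) with large $p$, both functions are continuous on $[0,T)\times\bar\Omega$ and smooth in the interior.

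\noindent{\bf Step 1:} We have $(a^2)_t=2\Delta a-2g+a^2$ and $g\ge-\|g(0)\|_\infty$. At a maximum of $e^{-2t}a^2$ off the parabolic boundary this gives $a^2\le2\|g(0)\|_\infty$. Hence $a$, $g$ and $f$ are bounded. Let $-\Delta\xi=1$, $\xi|_{\del\Omega}=0$. For large $K$ the functions $K\xi\pm(a-1)$ are supersolutions of $a\del_t-\Delta$ and are nonnegative initially. Thus $|a-1|\le K\xi$. It follows that $H$ is bounded on the parabolic boundary, and so is $Y$.

\noindent{\bf Step 2:} Let $\calL:=a^2\del_t-a\Delta+2\nabla a\cdot\nabla$. Equation \eqref{eq:W} reads $Y_t=\Delta(Y/a)+Y-f$. Differentiating \eqref{eq:fg} in space gives
$$(a\del_t-\Delta)|\nabla a|^2=2YH-2\nabla a\cdot\nabla f-2|\nabla^2a|^2.$$
Expanding $\Delta(Y/a)$ and inserting $|\nabla a|^2=aH$, we obtain
\begin{align}
 \calL Y&=Y^2+(2H-f)Y+a^2(Y-f),\label{eq:LY}\\
 \calL H&=4\nabla a\cdot\nabla H+(2Y+f)H-2\nabla a\cdot\nabla f-2|\nabla^2a|^2.\label{eq:LH}
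\end{align}
Fix $t<T$ and suppose that $K:=\max_{[0,t]\times\bar\Omega}H>0$ is attained off the parabolic boundary. By \eqref{eq:fg} we have $|\nabla a\cdot\nabla f|\le C(1+K)$ on $[0,t]\times\Omega$. At the maximum point, $\nabla H=0$ means that $2\nabla^2a\,\nabla a=K\nabla a$. So one of the eigenvalues $\mu_1,\dots,\mu_n$ of $\nabla^2a$ equals $K/2$. Since $Y=f-\sum\mu_i$ and $-2(\mu^2+K\mu)\le K^2/2$ for all $\mu$, we find
$$0\le\calL H\le C(1+K)-2\sum_{i=1}^n(\mu_i^2+K\mu_i)\le C(1+K)-\frac32K^2+\frac{n-1}2K^2.$$
As $n\le3$, this bounds $K$. Hence $H$ and $\nabla f$ are bounded.

\noindent{\bf Step 3:} We have $\nabla a\cdot\nabla H\le2H|\nabla^2a|$ and $|\nabla^2a|^2\ge(Y-f)^2/n$. Therefore \eqref{eq:LY} and \eqref{eq:LH} give
$$|\calL Y-Y^2|\le C(1+|Y|),\qquad\calL H\le-Y^2/n+C(1+|Y|).$$
The first inequality bounds $Y$ at its minimum. Both together give $\calL(Y+2nH)\le-Y^2+C(1+|Y|)$, which bounds $Y+2nH$ at its maximum. So $Y$ and $\Delta a=f-Y$ are bounded.

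In particular $a^2$ is Lipschitz continuous in time, and $a(T)$ exists. If $a(T)$ were positive, $a_t$ would be bounded, contrary to Lemma \ref{lem:local}(b). Hence $\min a(t)^2\le C(T-t)$.
\end{proof}

\section{Regularity up to the degeneracy time}

There is a constant $c_0=c_0(n)\ge1$ such that, for every ball $B$ of radius $\lambda$,
\begin{align}\label{eq:Poincare}
 \int_\Omega y^2\le c_0\lambda^2\int_\Omega|\nabla y|^2+c_0\int_{\Omega\setminus B}y^2,\qquad y\in H^1_0.
\end{align}
To see this, extend $y$ by zero and apply Poincar\'e's inequality on the doubled ball, with the mean value taken over the annulus. By means of \eqref{eq:Poincare}, diffusion compensates for the smallness of $a$ in $B$.

\begin{lem}\label{lem:tame}
For each $N\in\mathbb N$ there is $\theta_N\in(0,1]$, depending only on $N$ and $n$, with the following property. Let $a$ be a parabolic solution, $J=[t_1,t_2]\subset(0,T)$, $W\ge1\ge\eta>0$, and let $B$ be a ball of radius $\lambda$. Suppose that
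$$|a_t|\le W\text{ in }J\times\Omega,\qquad a\ge\eta\text{ in }J\times(\Omega\setminus B),\qquad\lambda^2W\le\theta_N.$$
Let $K$ be a bound for $|J|$, $1/|J|$, $\sup_{J\times\Omega}a$ and $\|\del_t^ja(t_1)\|_{W^2_p}$, $j\le N+3$. Then
$$\|\del_t^ja\|_{L_\infty(J\times\Omega)}\le C(N,K,\Omega)\,(W/\eta)^{j+2},\qquad j\le N.$$
These derivatives are also bounded in $L_\infty(J;W^2_p)$ in terms of $N,K,\Omega,p$ and $W/\eta$.
\end{lem}

\begin{proof}
Let $v_j:=\del_t^j(a-1)$ and $\Lambda:=W/\eta$. We write $\|\cdot\|$ for the norm of $L_2(J\times\Omega)$ and put $S_j:=1+\sum_{i=1}^j\|v_i\|$. Constants $c_j$ depend only on $j$. For $j\ge1$, differentiation of \eqref{eq:W} gives
\begin{align}\label{eq:vj}
 av_{j+1}+Q_j=\Delta v_j+\Delta v_{j-1},\qquad Q_j:=\frac12\sum_{i=1}^j\binom{j+1}iv_iv_{j+1-i}.
\end{align}
The Gagliardo--Nirenberg inequality on $J$ implies
$$\|y^{(i)}y^{(l-i)}\|_{L_2(J)}\le c_l\|y\|_\infty\big(\|y^{(l)}\|_{L_2(J)}+|J|^{-l}\|y\|_{L_2(J)}\big),\qquad0\le i\le l.$$
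We apply it to $y=v_1(\cdot,x)$ with $l=j-1$ and obtain $\|Q_j\|\le c_jW\|v_j\|+CWS_{j-1}$.

Test \eqref{eq:vj} with $v_j$ and integrate over $J$. The boundary terms at $t_2$ are nonnegative, and those at $t_1$ are bounded by $C$. Hence
\begin{align}\label{eq:t1}
 \|\nabla v_j\|^2\le c_jW\|v_j\|^2+CWS_{j-1}^2.
\end{align}
For $j\ge2$ we also test the equation of index $j-1$ with $v_j$. Using \eqref{eq:t1} and $\|\nabla v_{j-2}\|\le C+C\|\nabla v_{j-1}\|$, we get
\begin{align}\label{eq:t2}
 \iint av_j^2\le C+\|Q_{j-1}\|\,\|v_j\|+\|\nabla v_{j-2}\|\,\|\nabla v_j\|\le CWS_{j-1}S_j.
\end{align}
Inserting \eqref{eq:t1} and \eqref{eq:t2} into \eqref{eq:Poincare} yields
$$\|v_j\|^2\le c_0c_j\lambda^2W\|v_j\|^2+C\Lambda S_{j-1}S_j.$$
Choose $\theta_N$ with $c_0c_j\theta_N\le1/2$ for $j\le N+3$. Then $S_j\le C\Lambda S_{j-1}$. Since $S_1\le CW$, we arrive at $S_j\le C\Lambda^j$ for $j\le N+3$.

Now read \eqref{eq:vj} as the ordinary differential equation $y_t+y=av_{j+1}+Q_j$ for $y=\Delta v_{j-1}$. It gives $\|\Delta v_{j-1}\|+\|\Delta v_j\|\le C\Lambda^{j+1}$ for $j\le N+2$. So for $j\le N+1$ the norm of $v_j$ in $W^1_2(J;W^2_2)\hookrightarrow L_\infty(J\times\Omega)$ is at most $C\Lambda^{j+2}$. The left-hand side of \eqref{eq:vj} is then bounded for $j\le N$, and the same differential equation, now in $L_p$, gives the last assertion.
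\end{proof}

For $m\ge2$ put
$$\eps_m:=\min\Big\{\theta_{m+6},\ \frac1{2c_0(m+5)},\ \frac1{m^2}\Big\},\qquad W(z):=1+\limsup_{t\uparrow T(z)}\|a_t(t)\|_\infty.$$
Let $\calS_m$ be the set of all $z\in V$ such that $T(z)$ and $W(z)$ are finite and $Z(z)$ lies in a ball of some radius $\lambda$ with
\begin{align}\label{eq:Sm}
 \lambda^2W(z)<\eps_m.
\end{align}
For $z\in\calS_m$ we may apply Lemma \ref{lem:tame} with a fixed $t_1$ close to $T=T(z)$ and let $t_2\uparrow T$. This gives
\begin{align}\label{eq:regT}
 a\in\bbE(T)\cap C^{m+5}((0,T];W^2_p).
\end{align}
In particular $W(z)=1+\|a_t(T)\|_\infty$, and $a_t(T)\le0$ on $Z(z)$. The set in Theorem \ref{thm:open} is
$$\calR_m:=\{z\in\calS_m:a_t(T)<0\text{ on }Z(z)\}.$$

\section{Continuation beyond the degeneracy time}

After time $T$ the coefficient $a$ changes sign. We solve the equation on the whole time axis by an energy method, in the spirit of the theory of degenerate elliptic-parabolic equations \cite{KoNi67}.

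For $\omega\ge2$ and a Banach space $X$ let $H^j_\omega(X):=\{y:e^{-\omega t}y\in W^j_2(\bbR;X)\}$. Put
$$\langle y,\tilde y\rangle_s:=\int_{-\infty}^s\int_\Omega e^{-2\omega t}y\tilde y,\qquad\|y\|_s^2:=\langle y,y\rangle_s,\qquad Iy(t):=\int_{-\infty}^ty.$$
We omit the index if $s=\infty$. The operator $I$ has norm at most $1/\omega$ in $H^j_\omega(X)$, so $1+I$ is invertible. Integration by parts shows that $\langle Iy,y\rangle_s\ge0$.

\begin{lem}\label{lem:fb}
Let $M\ge5$ and $\chi\in C_c^\infty(\bbR)$. Let $\alpha\in C^{M+1}(\bbR;W^2_p)$ be independent of $t$ near $+\infty$ and near $-\infty$, and suppose that
\begin{align}\label{eq:coercive}
 \int_\Omega\Big(\tfrac12|\nabla y|^2+\big(\omega\alpha(t)-(M+1)|\alpha_t(t)|\big)y^2\Big)\ge0,\qquad y\in H^1_0,\ t\in\bbR.
\end{align}
Define $\calN(y):=(\alpha y+\frac12\chi y^2)_t-\Delta(y+Iy)$.
\begin{enumerate}
\item[(a)] For all sufficiently small $F\in H^M_\omega(L_p)$, the equation $\calN(y)=F$ has a solution in $H^M_\omega(H^1_0)\cap H^{M-2}_\omega(W^2_p)$ whose norm is at most $C\|F\|_{H^M_\omega(L_p)}$.
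\item[(b)] Let $s\le\infty$, and let $y,\tilde y$ be solutions of class $H^1_\omega(H^1_0)$ on $(-\infty,s)$ with right-hand sides $F,\tilde F$. Put $\beta:=\alpha+\frac12\chi(y+\tilde y)$. Suppose that $\beta-\alpha$ and $(\beta-\alpha)_t$ are uniformly sufficiently small, and that $s=\infty$ or $\beta(s)\ge0$. Then
\begin{align}\label{eq:difference}
 \tfrac14\|\nabla(y-\tilde y)\|_s^2\le\langle F-\tilde F,y-\tilde y\rangle_s.
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $y\in C_c^\infty(\bbR\times\Omega)$ and $y_j:=\del_t^jy$. For $j\le M$, integration by parts in time and \eqref{eq:coercive} give
\begin{align*}
 \big\langle\del_t^j[(\alpha y)_t-\Delta(y+Iy)],y_j\big\rangle
 &\ge\|\nabla y_j\|^2+\big\langle(\omega\alpha+(j+\tfrac12)\alpha_t)y_j,y_j\big\rangle-C\sum_{i<j}\|y_i\|\|y_j\|\\
 &\ge\tfrac14\|\nabla y_j\|^2-C\sum_{i<j}\|\nabla y_i\|^2.
\end{align*}
Let $|y|_M$ be the norm in $H^M_\omega(H^1_0)$. We also have $|\langle\del_t^{j+1}(\chi y^2),y_j\rangle|\le C|y|_M^3$. Indeed, the term $\chi yy_{M+1}y_M$ is integrated by parts in time. Each of the other terms has one factor in $L_\infty(H^1_0)$ and two in $L_2(H^1_0)$ on the support of $\chi$.

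Consequently, for sufficiently fast decreasing weights $\gamma_j>0$, the form $[y,\tilde y]:=\sum_{j=0}^M\gamma_j\langle\del_t^jy,\del_t^j\tilde y\rangle$ satisfies
$$[\calN(y)-F,y]\ge C^{-1}|y|_M^2-C|y|_M^3-C\|F\|_{H^M_\omega(L_p)}|y|_M.$$
If $F$ is small, the right-hand side is nonnegative on a sphere $|y|_M=R$, where $R$ is a fixed multiple of the norm of $F$.

Take increasing finite-dimensional subspaces of $C_c^\infty(\bbR\times\Omega)$ whose union is dense in $H^{2M}_\omega(H^1_0)$. By Brouwer's theorem, each of them contains an element $y$ with $|y|_M\le R$ such that $[\calN(y)-F,\tilde y]=0$ for all $\tilde y$ in that subspace. A subsequence converges weakly in $H^M_\omega(H^1_0)$ and strongly in $L_2$ on bounded time intervals. Its limit $y$ satisfies
$$\langle\calN(y)-F,\mathcal Q\tilde y\rangle=0\quad\text{for }\tilde y\in H^{2M}_\omega(H^1_0),\qquad\mathcal Q:=\sum_{j=0}^M\gamma_j(2\omega-\del_t)^j\del_t^j.$$
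After conjugation with $e^{\omega t}$, the operator $\mathcal Q$ has the symbol $\sum\gamma_j(\omega^2+\xi^2)^j$. So it maps $H^{2M}_\omega(H^1_0)$ onto $H^0_\omega(H^1_0)$, and $\calN(y)=F$ follows.

Finally we apply elliptic regularity to $\Delta(1+I)y=(\alpha y+\frac12\chi y^2)_t-F$. The right-hand side lies in $H^{M-1}_\omega(L_2)$, so $y\in H^{M-1}_\omega(W^2_2)$. Then it lies in $H^{M-2}_\omega(L_p)$, so $y\in H^{M-2}_\omega(W^2_p)$, with the asserted bound.

(b) The difference $w=y-\tilde y$ solves $(\beta w)_t-\Delta(w+Iw)=F-\tilde F$. Testing with $e^{-2\omega t}w$ gives
$$\tfrac12e^{-2\omega s}\int_\Omega\beta(s)w(s)^2+\big\langle(\omega\beta+\tfrac12\beta_t)w,w\big\rangle_s+\|\nabla w\|_s^2\le\langle F-\tilde F,w\rangle_s,$$
where the first term is absent if $s=\infty$. Now use \eqref{eq:coercive} and Poincar\'e's inequality.
\end{proof}

For small $F$ the solutions from (a) satisfy the smallness condition in (b). They are thus unique, and they depend continuously on $F$ in $H^0_\omega(H^1_0)$.

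\begin{prop}\label{prop:cont}
Let $z\in\calS_m$ and $T=T(z)$. There are $\tau>0$, a closed ball $U\subset V$ with center $z$, and a uniformly bounded family $(A^{\tilde z})_{\tilde z\in U}$ of strong solutions on $[0,T+\tau]$ with data $\tilde z$, such that $A^{\tilde z}\in C^m((0,T+\tau];W^2_p)$ and
\begin{align}\label{eq:Aconv}
 A^{\tilde z}\to A^z\quad\text{in }C^1([T/2,T+\tau];C(\bar\Omega))\quad\text{as }\tilde z\to z.
\end{align}
If $z\in\calR_m$, then assertion (iii) of Theorem \ref{thm:generic} holds for this $m$.
\end{prop}

\begin{proof}
{\bf Step 1:} We first construct $\alpha$. Let $B$ be the ball in \eqref{eq:Sm}, $W=W(z)$ and $M=m+3$. Choose $\eta\in(0,1]$ with $a(T)\ge2\eta$ on $\Omega\setminus B$, and put $\omega:=c_0(m+5)W/\eta$. Using \eqref{eq:regT}, extend $a$ to $t>T$ by its Taylor polynomial of degree $M+2$. Choose $\tau_0\in(0,T/4)$ so small that, for $|t-T|\le2\tau_0$,
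$$|a_t|\le W\ \text{ and }\ \omega a\ge-1\text{ in }\Omega,\qquad a\ge\eta\text{ in }\Omega\setminus B.$$
Let $\sigma$ be smooth, with $0\le\sigma'\le1$, $\sigma(t)=t$ for $|t-T|\le\tau_0$, and $\sigma'=0$ for $|t-T|\ge2\tau_0$. Put $\alpha(t):=a(\sigma(t))$. By \eqref{eq:Poincare} and \eqref{eq:Sm},
$$\big((M+1)W+1\big)\int_\Omega y^2\le\frac12\int_\Omega|\nabla y|^2+\omega\eta\int_{\Omega\setminus B}y^2\le\frac12\int_\Omega|\nabla y|^2+\int_\Omega(\omega\alpha+1)y^2.$$
This proves \eqref{eq:coercive}. We take $\chi=1$ on $[T-\tau_0,T+\tau_0]$, so that on this interval
\begin{align}\label{eq:NW}
 \del_t\calN(y)=\calW(\alpha+y)-\calW(\alpha).
\end{align}

\noindent{\bf Step 2:} On $[T-\tau_0,T+\tau_0]$ the function $\calW(\alpha)$ is of class $C^M$ with values in $L_p$, and it vanishes for $t\le T$. Let $\zeta$ be a smooth function which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. For $\tau\le\tau_0/2$ put
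$$G_\tau(t):=-\zeta\big((t-T)/\tau\big)\calW(\alpha)(t)\quad\text{for }t\ge T,\qquad G_\tau(t):=0\quad\text{for }t\le T.$$
By Taylor's formula, $G_\tau=O(\tau)$ in $C^{M-1}(\bbR;L_p)$.

Let $s:=T-\tau_0/2$, and let $\tilde a$ be the parabolic solution for $\tilde z$ close to $z$. On $(-\infty,s]$ define $\tilde y:=\zeta_1(\tilde a-a)$, where $\zeta_1(t)$ is smooth, vanishes for $t\le T-\tau_0$ and equals $1$ for $t\ge T-2\tau_0/3$. By \eqref{eq:NW}, the function $\tilde G:=\del_t\calN(\tilde y)$ vanishes on $[T-2\tau_0/3,s]$. We extend it by zero to $t>s$. By Lemma \ref{lem:local}(a), $\tilde G\to0$ in $C^{M-1}(\bbR;L_p)$ as $\tilde z\to z$.

Fix a small $\tau$ and a small ball $U$. Lemma \ref{lem:fb}(a) provides a solution $y$ of
$$\calN(y)=I(\tilde G+G_\tau).$$
Since $\alpha(s)>0$ on $\bar\Omega$, Lemma \ref{lem:fb}(b) shows that $y=\tilde y$ for $t\le s$. By \eqref{eq:NW} we have $\calW(\alpha+y)=0$ on $[s,T+\tau]$. We define $A^{\tilde z}:=\tilde a$ on $[0,s]$ and $A^{\tilde z}:=\alpha+y$ on $[T-2\tau_0/3,T+\tau]$; the two definitions agree on the overlap.

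The functions $y$ are bounded in $C^m([s,T+\tau];W^2_p)$ and depend continuously on $\tilde z$ in $H^0_\omega(H^1_0)$. The Arzel\`a--Ascoli theorem and Lemma \ref{lem:local}(a) therefore give \eqref{eq:Aconv}.

\noindent{\bf Step 3:} Let $z\in\calR_m$. Since $A^z=a$ on $[0,T]$, the function $\beta_*:=A^z(T')$ is negative somewhere whenever $T'>T$ is close to $T$. Fix such a $T'<T+\tau$ and a nonzero $\psi\in C_c^\infty(\{\beta_*<0\})$. Then $\kappa:=-\int_\Omega\beta_*\psi^2>0$.

For small $\eps>0$ choose $\vartheta\in C_c^\infty((T',T'+\eps))$ with $0\le\vartheta\le2/\eps$ and $\int\vartheta=1$. For $\mu$ in a sufficiently small interval $[0,\mu_0]$, let $y_\mu$ solve
$$\calN(y_\mu)=IG_\tau+\mu\,\vartheta\beta_*\psi.$$
The new term vanishes for $t\le T'$. So, as in Step 2, each $y_\mu$ yields a strong solution on $[0,T']$ with data $z$ and with the required regularity. These solutions form a continuous curve in $L_2((0,T')\times\Omega)$, and it suffices to show that this curve is not constant.

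Suppose that $w:=y_\mu-y_0$ vanishes for $t\le T'$, where $\mu=\mu_0$. We have
$$(\beta w)_t-\Delta(w+Iw)=\mu\,\vartheta\beta_*\psi,\qquad\beta:=\alpha+\tfrac12\chi(y_\mu+y_0),$$
with $\beta(T')=\beta_*$ and $|\beta_t|\le C$. Constants are now independent of $\eps$ and $\mu$. Testing with $\psi$ and integrating from $T'$ to $t\in[T',T'+\eps]$, we find
$$\int_\Omega\beta(t)w(t)\psi\le-\kappa\mu\,I\vartheta(t)+C\sqrt\eps\,\|\nabla w\|.$$
Multiply by $e^{-2\omega t}\vartheta(t)$, integrate in time, and note that $\int\vartheta\,I\vartheta=1/2$. Replacing $\beta(t)$ by $\beta_*$ causes an error of at most $C\sqrt\eps\,\|\nabla w\|$. Together with \eqref{eq:difference} this gives
$$\tfrac14\|\nabla w\|^2\le\mu\langle\vartheta\beta_*\psi,w\rangle\le-C^{-1}\kappa\mu^2+C\sqrt\eps\,\mu\|\nabla w\|.$$
By Young's inequality this is impossible for small $\eps$.
\end{proof}

\begin{cor}\label{cor:open}
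Let $z\in\calS_m$, $z_i\to z$ and $\limsup T(z_i)\le T(z)$. Then $z_i\in\calS_m$ for large $i$. Moreover, $\calR_m$ is open.
\end{cor}

\begin{proof}
By Lemma \ref{lem:local}(a), $T_i:=T(z_i)$ tends to $T=T(z)$. The parabolic solution $a_i$ agrees with $A^{z_i}$ before time $T_i$. So \eqref{eq:Aconv} shows that $a_i(T_i)\to a(T)$ and $\del_ta_i(T_i)\to a_t(T)$ uniformly. Hence $W(z_i)\to W(z)$, and any neighborhood of $Z(z)$ eventually contains $Z(z_i)$. Thus $z_i\in\calS_m$ for large $i$, and even $z_i\in\calR_m$ if $z\in\calR_m$. In the latter case $A^z$ takes negative values immediately after $T$, so by \eqref{eq:Aconv} the hypothesis on $T(z_i)$ holds for every sequence $z_i\to z$.
\end{proof}

\section{Generic behavior at the degeneracy time}

It remains to approximate degenerating smooth data by elements of $\calR_m$. By Lemma \ref{lem:local}(c), and since $\eps_m$ is independent of $p$, the set $\calR_m$ for a larger exponent is contained in that for a smaller one. For this purpose we may therefore assume $p\ge3$. Then $W_p^{2-2/p}\hookrightarrow C(\bar\Omega)$, so $a_t$ is continuous up to $t=0$.

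Put $\delta:=1/(4p)$ and fix $\Theta\in C_c^\infty(B_1(0))$ with $\Delta^2\Theta(0)=1$. Given $\kappa\in(0,1]$ and a ball $B=B_\lambda(x_0)\subset\Omega$ with $\lambda\le1/2$, we define
$$\Theta_*(x):=-\kappa\lambda^4\Theta\Big(\frac{x-x_0}\lambda\Big),\quad\phi_0:=\Delta^2\Theta_*,\quad\phi:=e^{-t}\phi_0,\quad\tilde z:=z+(\phi_0,-\phi_0).$$
Then $\phi_0(x_0)=-\kappa$, $|\phi_0|\le C\kappa1_B$, and
\begin{align}\label{eq:cost}
 \|\tilde z-z\|_{X_\gamma}\le C\kappa\lambda^{-2+2/p}.
\end{align}
Let $a$, $\tilde a$ be the parabolic solutions for $z$, $\tilde z$, and put
$$d:=\tilde a-a,\qquad r:=d-\phi,\qquad\bar a:=\tfrac12(a+\tilde a).$$
Then $r(0)=r_t(0)=0$. Since $\phi+\phi_t=0$, we have $(\bar ad)_{tt}=\Delta(r+r_t)$. We integrate this equation twice. Let
$$R:=\int_0^tr,\qquad D:=R+\int_0^tR,\qquad\calM E:=E_t-E+e^{-t}*E,$$
where $*$ is the convolution on $[0,t]$. Then $R=D-e^{-t}*D$, hence $r=\calM D$, and we obtain
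\begin{align}\label{eq:D}
 \bar a\,\calM D-\Delta D=-\hat a\phi_0+(\tfrac12-t)\phi_0^2-\tfrac12d\phi,\qquad\hat a:=e^{-t}a-a_0-t(a_1-a_0).
\end{align}
The advantage of \eqref{eq:D} is that it obeys an estimate which does not involve the coefficient $\bar a$.

\begin{lem}\label{lem:barrier}
Let $\beta\in C^1([0,t_*];C(\bar\Omega))$ be positive, and let $E\in C^1([0,t_*];W^2_p\cap H^1_0)$ satisfy $E(0)=0$ and $|\beta\calM E-\Delta E|\le S1_B$ for some constant $S$. Then $|E|\le Ce^{2t_*}S\lambda^2|\log\lambda|$ with $C=C(\Omega)$.
\end{lem}

\begin{proof}
Let $-\Delta G=S1_B$, $G|_{\del\Omega}=0$. Since $n\ge2$, the bound for the Green function gives $0\le G\le CS\lambda^2|\log\lambda|$. Put $h(t):=\sup_{s\le t}\|E(s)\|_\infty$, so that $|E-e^{-t}*E|\le2h$. The functions $\pm E-G-2\int_0^th$ are subsolutions of $\beta\del_t-\Delta$ and are nonpositive on the parabolic boundary. By the weak maximum principle, $h(t)\le\|G\|_\infty+2\int_0^th$. Gronwall's lemma completes the proof.
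\end{proof}

\begin{prop}\label{prop:dense}
Every smooth $z\in V$ with $T=T(z)<\infty$ lies in the closure of $\calS_m$.
\end{prop}

\begin{proof}
Let $\eta>0$ be small; all constants will be independent of $\eta$. By Theorem \ref{thm:typeI} there is a first time $t_0<T$ at which $\min a=\eta$, attained at some point $x_0$. We have $t_0\to T$ as $\eta\to0$, and $x_0$ stays away from $\del\Omega$. On $[0,t_0]\times\Omega$,
\begin{align}\label{eq:ref}
 \eta\le a\le C,\qquad|a_t|\le C/a,\qquad|\nabla\sqrt a|+|\Delta a|\le C.
\end{align}
We choose
$$\kappa:=2\eta e^{t_0},\qquad\lambda:=\eta^{1/2+\delta}.$$
By \eqref{eq:cost}, $\|\tilde z-z\|_{X_\gamma}\le C\eta^{2\delta}\to0$. Suppose that $t_*\le t_0$, $t_*<T(\tilde z)$, and
\begin{align}\label{eq:boot}
 |r|\le\eta/2,\qquad|r_t|\le1/\eta\qquad\text{on }[0,t_*]\times\Omega.
\end{align}
Then $|d|\le C\eta$ and $\bar a\le Ca$ there. We show that both bounds in \eqref{eq:boot} improve.

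\noindent{\bf Step 1:} We remove the main part of the source in \eqref{eq:D}. Let $\ell(t)$ be the $L_2(B)$-orthogonal projection of $\hat a(t)$ onto the affine functions. By scaling, this projection is bounded in $L_\infty(B)$ uniformly in $\lambda$. By \eqref{eq:ref}, $\hat a(t)$ is bounded in $W^2_q$ for every $q<\infty$. Taking $q$ large, we get
$$|\hat a-\ell|\le C\lambda^{2-n/q}\le C\eta\quad\text{in }B.$$
The function $P:=\ell\,\Delta\Theta_*-2\nabla\ell\cdot\nabla\Theta_*$ is supported in $B$, vanishes at $t=0$, and satisfies $\Delta P=\ell\phi_0$.

Since $\sqrt a$ is Lipschitz continuous in space and $\lambda\le\sqrt\eta$, the values of $a(t,\cdot)$ on $B$ are comparable to each other. Hence $|\ell|+\lambda|\nabla\ell|\le C$ and $|\ell_t|+\lambda|\nabla\ell_t|\le C/a$ in $B$. It follows that
\begin{align}\label{eq:MP}
 |\calM P|\le C\eta\lambda^2a^{-1}1_B.
\end{align}
By \eqref{eq:D}, the function $E:=D-P$ satisfies
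$$\bar a\calM E-\Delta E=(\ell-\hat a)\phi_0+(\tfrac12-t)\phi_0^2-\tfrac12d\phi-\bar a\calM P.$$
The right-hand side is bounded by $C\eta^21_B$. So Lemma \ref{lem:barrier} gives
\begin{align}\label{eq:E}
 |E|\le C\eta^2\lambda^2|\log\lambda|\le C\eta^{3+\delta}.
\end{align}

\noindent{\bf Step 2:} Let $\tau:=\eta^{2+\delta/2}$. Since $r=\calM P+\calM E$, the estimates \eqref{eq:MP} and \eqref{eq:E} show that
$$\Big|\frac1\tau\int_{t-\tau}^tr\Big|\le C\lambda^2+C\eta^{3+\delta}/\tau\le C\eta^{1+\delta/2},\qquad\tau\le t\le t_*.$$
By \eqref{eq:boot}, $r$ varies by at most $\tau/\eta=\eta^{1+\delta/2}$ over any time interval of length $\tau$. Since $r(0)=0$, we conclude that
\begin{align}\label{eq:r}
 |r|\le C\eta^{1+\delta/2}\quad\text{on }[0,t_*]\times\Omega.
\end{align}

\noindent{\bf Step 3:} By Lemma \ref{lem:local}(a), for small $\eta$ we have $T(\tilde z)>3T/4$ and $|r_t|\le1$ on $[0,3T/4]$. Suppose that $t_*>3T/4$, and fix an integer $N\ge24/\delta$. On $J=[T/2,t_*]$ we have $|a_t|+|\tilde a_t|\le C/\eta$, and $a,\tilde a\ge\eta/2$ outside $B$. Since $\lambda^2/\eta=\eta^{2\delta}\to0$, Lemma \ref{lem:tame} applies to $a$ and to $\tilde a$. Its constant $K$ is independent of $\eta$ by Lemma \ref{lem:local}(a). Thus $|\del_t^Nr|\le C\eta^{-2N-4}$ on $J\times\Omega$. Interpolation on $J$ and \eqref{eq:r} yield
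$$\|r_t\|_\infty\le C\|r\|_\infty^{1-1/N}\big(\|r\|_\infty+\|\del_t^Nr\|_\infty\big)^{1/N}\le C\eta^{-1+\delta/2-6/N}\le C\eta^{-1+\delta/4}.$$

\noindent{\bf Step 4:} For small $\eta$, Steps 2 and 3 give strict inequalities in \eqref{eq:boot}. By continuity, \eqref{eq:boot} holds for all $t_*\le t_0$ with $t_*<T(\tilde z)$. If $T(\tilde z)>t_0$, we would have
$$\tilde a(t_0,x_0)\le\eta-2\eta+\eta/2<0,$$
which is impossible. Hence $T(\tilde z)\le t_0$, and \eqref{eq:boot} holds throughout the lifespan of $\tilde a$. Therefore $Z(\tilde z)\subset B$ and $\lambda^2W(\tilde z)\le C\eta^{2\delta}$. This means that $\tilde z\in\calS_m$ for small $\eta$.
\end{proof}

Next we make the contact transversal. The point is that a tangential contact would make the lifespan very sensitive to the data.

\begin{prop}\label{prop:trans}
The set $\calS_m$ is contained in the closure of $\calR_m$.
\end{prop}

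\begin{proof}
Let $z_*\in\calS_m$ and $T_*=T(z_*)$, and take $U$ and $\tau$ from Proposition \ref{prop:cont} for $z_*$. By Lemma \ref{lem:local}(a), the function $\min\{T(\cdot),T_*+\tau\}$ is lower semicontinuous on $U$. For $\rho>0$, Ekeland's variational principle \cite{Eke74} provides $z\in U$ such that $T:=T(z)\le T_*$, $\|z-z_*\|_{X_\gamma}\le\rho T_*$, and
\begin{align}\label{eq:Ekeland}
 T(\tilde z)\ge T-\rho^{-1}\|\tilde z-z\|_{X_\gamma}\quad\text{for all }\tilde z\in U.
\end{align}
For small $\rho$, the point $z$ is interior to $U$, and $z\in\calS_m$ by Corollary \ref{cor:open}. We show that $z\in\calR_m$.

Otherwise there is $x_0\in Z(z)$ with $a_t(T,x_0)=0$, and \eqref{eq:regT} gives $a(t,x_0)\le C(T-t)^2$ near $t=T$. For small $\sigma>0$ we add a spike at $x_0$ with
$$\kappa:=\sigma^{2-\delta},\qquad\lambda:=\sigma^{1/2+\delta}.$$
By \eqref{eq:cost} we have $\|\tilde z-z\|_{X_\gamma}\le C\sigma^{1+\delta}$. So \eqref{eq:Ekeland} implies $T(\tilde z)>T-\sigma$ for small $\sigma$.

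The solutions with data in $U$ are uniformly bounded, so the right-hand side of \eqref{eq:D} is bounded by $C\kappa1_B$. Lemma \ref{lem:barrier} gives $|R|\le2\|D\|_\infty\le C\kappa\lambda^2|\log\lambda|$ on $[0,T-\sigma]$. Since $\tilde a=a+\phi+R_t$, we obtain
$$0<\int_{T-2\sigma}^{T-\sigma}\tilde a(t,x_0)\,dt\le C\sigma^3-e^{-T}\kappa\sigma+C\kappa\lambda^2|\log\lambda|.$$
The first and the last term on the right are $o(\kappa\sigma)$ as $\sigma\to0$. This is a contradiction.
\end{proof}

We now return to arbitrary $p\ge2$.

\begin{proof}[Proof of Theorems \ref{thm:generic} and \ref{thm:open}]
{\bf Step 1:} We exhibit an open set of data with finite lifespan by Kaplan's eigenfunction method, which is used for a similar purpose in \cite{NiWi24}. Let $\varphi>0$ be the first Dirichlet eigenfunction, with eigenvalue $\nu$ and $\int_\Omega\varphi=1$. Put $Q:=\frac12\int_\Omega a^2\varphi$ and $L:=\int_\Omega(a-1)\varphi\ge-1$. By \eqref{eq:W}, $Q''=-\nu(L+L')$, hence $Q'(t)\le Q'(0)+\nu(1+L(0)+t)$. If $T(z)>1$, then
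$$0\le Q(1)\le Q(0)+\int_\Omega a_0a_1\varphi+\nu\big(\tfrac32+L(0)\big).$$
The right-hand side is negative on a nonempty open subset of $V$, and there $T(z)\le1$.

\noindent{\bf Step 2:} The set $\calR_m$ is open by Corollary \ref{cor:open}. By Propositions \ref{prop:dense} and \ref{prop:trans}, its closure contains all smooth data with finite lifespan. Smooth data are dense in $V$, so $\calR_m\ne\emptyset$ by Step 1. The remaining assertions of Theorem \ref{thm:open} follow from \eqref{eq:Sm}, which gives $\lambda<1/m$, from \eqref{eq:regT}, and from Proposition \ref{prop:cont}. For smooth data, \eqref{eq:fg} and \eqref{eq:W} show that $\Delta a$ and $\Delta a_t$ are H\"older continuous for $t>0$ along all the continuations, so these are classical solutions.

\noindent{\bf Step 3:} The sets $\calG_m:=\calR_m\cup\{z\in V:T(z)>m\}$ are open. Their closures contain all smooth data, so they are dense in $V$. By Baire's theorem, $\calG:=\bigcap_{m\ge2}\calG_m$ is a dense $G_\delta$-set.

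If $z\in\calG$ and $T=T(z)<\infty$, then $z\in\calR_m$ for all large $m$. This gives (i) and (iii). It also shows that $Z(z)$ consists of one point $x_0$, and that $a_t(T,x_0)<0$. Finally,
$$a(t,x)=a(T,x)-(T-t)a_t(T,x)+O((T-t)^2)$$
uniformly in $x$, and the minimum points of $a(t,\cdot)$ tend to $x_0$. Hence
$$\min a(t)=-(T-t)a_t(T,x_0)+o(T-t),$$
which is (ii).
\end{proof}

\end{document}
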